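\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{\mathcal{E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large \bf Constitutive Law for Electromagnetic Fields on Fractals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A fractal sponge made of one ordinary material is described by the usual Maxwell equations. We prove that it acts as a medium whose polarization is distributed by the Hausdorff measure, with the susceptibility $\chi$ of the material replaced by a function $F(\chi)$. The contrast may grow without bound, up to a threshold that is sharp in the static case. For large contrast, $F(\chi)$ is asymptotic to $\chi^u$ times a log-periodic factor. Here $u=(3-D)/(1+d_w-D)$, and $D$ and $d_w$ are the Hausdorff and walk dimensions. A conducting sponge therefore realizes a fractional integral of order $u$. For the Menger sponge, the limiting relative error of this description is below $1.1\cdot10^{-5}$. The order $u$ is not determined by $D$.
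\end{abstract}

\section{Introduction}

Fractional integrals \cite{SKM} have long been used to describe complex media. In electrodynamics they appear in the theory of non-Debye relaxation \cite{Jon,Nig}, in models of fractal continua \cite{T06,OS,Bal}, and in field theory on spaces of non-integer dimension \cite{Zub,T15}. Whether they follow from fractal geometry has been disputed \cite{Rut}. It is known that averaging a prescribed function over a Cantor set gives a fractional integral with log-periodic corrections \cite{NLM,NZG}.

In Ref.~\cite{T06}, Tarasov replaced the integrals in the Maxwell equations by fractional integrals, regarded as approximations of integrals over a fractal. He concluded that a fractal is a specific medium, with parameters fixed by Hausdorff measure and dimension. The replacement is a postulate, and its error is not estimated. The models \cite{OS,Bal,Zub,T15} and the recent fractional Maxwell systems \cite{CW,Lob} also take the modified equations as their starting point. Power laws in the response of fractals have been obtained from scaling and mean-field arguments \cite{GAA,HS,BP}, and exactly for hierarchical circuits \cite{CGLL}. Rigorous continuum results concern conducting fractal layers \cite{Kum,MV}, the curl operator on carpets \cite{HT}, and integral equations for scattering by fractal or self-similar inhomogeneities \cite{BHG,ACH}. To our knowledge, no fractional constitutive law has been derived for a three-dimensional fractal body from the Maxwell equations.

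We give such a derivation for every generalized Sierpinski carpet in $\mathbb{R}^3$. The matter is confined to the sponge, and the fields fill space and obey the unmodified equations. We prove that the polarization is asymptotically
\[
{\bf P}\,dV_3=\varepsilon_0F(\chi)\,{\bf E}\,dV_D ,\qquad
F(\chi)=\chi^u\bigl(G(\ln\chi)+o(1)\bigr)\quad(|\chi|\to\infty).
\]
Here ${\bf E}$ is the applied field, $dV_D$ is the Hausdorff measure itself, and $G$ is periodic, with an explicit bound on its oscillation. From analysis on fractals we use the estimates of Barlow and Bass \cite{BB99} and the convergence theorem of Cao and Chen \cite{CC}. These treat a scalar potential on an insulated sponge. What has to be controlled here is the interaction of all parts of the sponge through the surrounding space, uniformly in the contrast.

In Sec.~2, we fix notation and state the known results that are used. In Sec.~3, we derive the constitutive law (Theorem 1) and its fractional form (Theorem 2). Sec.~4 is a short conclusion. Two technical steps are proved in the Appendices.

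\section{Measure and energy on fractal}

\subsection{Fractal sponge and Hausdorff measure}

Divide $Q=[0,1]^3$ into $\ell^3$ equal cubes, $\ell\ge3$, and let $K_1$ be the union of $N<\ell^3$ of them. We impose the standard conditions \cite{BBKT,Kaj}:
(1) $K_1$ is invariant under all isometries of $Q$;
(2) $K_1$ is connected;
(3) for each rectangular block with sides of one or two cubes, the interior of its intersection with $K_1$ is empty or connected;
(4) $K_1$ contains the edges of $Q$.

Iteration gives the sets $Q=K_0\supset K_1\supset K_2\supset\dots$, and we call $K=\bigcap K_n$ a sponge. The Menger sponge has $\ell=3$, $N=20$. We write
\[
D=\frac{\ln N}{\ln \ell}\in(1,3),\qquad f=\frac{N}{\ell^3}=\ell^{D-3},
\]
so that $K_n$ has volume $|K_n|=f^n$.

A $j$-cube is a closed cube of the grid of mesh $\ell^{-j}$ in $\mathbb{R}^3$. A $j$-cell is a $j$-cube contained in $K_j$. Condition (3) passes by induction to blocks of $j$-cubes, for $K_j$ and for $K_j+\mathbb{Z}^3$. Indeed, by (1) the pattern in such a block is a product. One factor is a pattern of $(j-1)$-cells, in the directions where the block crosses the coarser grid, and the other is a pattern of $K_1$.

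Let $N_0,\dots,N_{\ell-1}$ be the numbers of $1$-cells in the layers perpendicular to an axis. The measures $d\nu_n=f^{-n}1_{K_n}dV_3$ converge weakly to the normalized Hausdorff measure $\mu_H$ of $K$. Since $N_0<N$, we have $\mu_H(\partial Q)=0$.

Integrals without a differential are volume integrals, and $\|\cdot\|$ is the $L^2$ norm. The positive constants $C,c$ never depend on the levels or on the size of the susceptibility. For $w\in H^1(Q)$ and $0\le j\le n$,
\be\label{trace}
\int w^2d\nu_n\le C\bigl(\ell^{(1-D)j}\|\nabla w\|^2+f^{-j}\|w\|^2\bigr).
\ee
To see this, let $w_i$ be equal on each $i$-cube to the mean of $w$. By the Poincar\'e inequality in cubes, the squared $L^2(\nu_n)$ norm of $w_{i+1}-w_i$, $i<n$, is at most $C(\ell/N)^i\|\nabla w\|^2$. The same bound with $i=n$ holds for $w-w_n$. We sum the norms over $i\ge j$ and use $\int w_j^2d\nu_n\le f^{-j}\|w\|^2$.

\subsection{Energy and walk dimension}

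Let $d_w$ be the walk dimension of $K$. It satisfies $d_w>2$ \cite{Kaj}. We define
\[
\rho=\ell^{1+d_w-D}>f^{-1},\qquad \En_n(v)=\rho^n\int_{K_n}|\nabla v|^2 .
\]
We write $v_n\to v$, with $v\in L^2(\mu_H)$, if the norms of $v_n$ in $L^2(\nu_n)$ are bounded and the $\nu_n$-mean of $v_n$ over each fixed cell tends to the $\mu_H$-mean of $v$. This is weak convergence in the sense of Ref.~\cite{CC}, and every bounded sequence has a convergent subsequence. We use the following known results.

(i) The conductance of $K_n$ is the minimum of $\int_{K_n}|\nabla v|^2$ with $v=0$ for $x_1=0$ and $v=1$ for $x_1=1$. It lies between $c\rho^{-n}$ and $C\rho^{-n}$ \cite{BB90,McG,CC}.

(ii) Let $A$ be $K_n$, or the union of $K_n$ and its mirror image in a face of $Q$. If $v_A$ is the mean of $v\in H^1(A)$, then
\be\label{PI}
\frac1{|A|}\int_A|v-v_A|^2\le C\rho^n\int_A|\nabla v|^2 .
\ee
This is the Poincar\'e inequality on the unbounded prefractal \cite{BB99,BBK}, applied to the extension of $v$ by even reflections.

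(iii) The energies converge in the sense of Mosco to a closed form $\En$ \cite[Theorem 1.3]{CC}. Thus $v_n\to v$ implies $\liminf\En_n(v_n)\ge\En(v)$, also along subsequences. For each $v$ with $\En(v)<\infty$, there is a sequence $v_n\to v$ with $\En_n(v_n)\to\En(v)$.

(iv) There are $X_n\in H^1(K_n)$, equal to $0$ for $x_1=0$ and to $1$ for $x_1=1$, that converge strongly to the $\En$-harmonic function $X$ with these boundary values, and $\En_n(X_n)\to\En(X)$ \cite[Secs.~1 and 5]{CC}.

Truncation to $[0,1]$ and averaging over the reflections $x_2\to1-x_2$, $x_3\to1-x_3$ do not increase the energy and do not change $X$. By (iii), we may therefore assume that $X_n$ has these symmetries and $0\le X_n\le1$. We take $X_0=x_1$.

The classical shorting and cutting arguments \cite{BB90,BB99} give
\be\label{rho}
\ell\sum_{i=0}^{\ell-1}\frac1{N_i}\le\rho\le\frac{\ell^2}{N_c}\le\frac{\ell^2}{4},
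\ee
where $N_c$ is the number of complete columns of $K_1$ along an axis. The lower bound follows by using in (i) functions of $x_1$ only. The upper bound follows by keeping only the complete columns of $K_n$.

\subsection{Coordinates adapted to fractal}

The Cartesian coordinates have unbounded energy $\En_n(x_1)=(\rho f)^n$. We replace them by copies of $X_n$ pasted together, as is done on the fractal itself in Refs.~\cite{BB90,Kaj}, and continue these into the holes.

In Appendix A we construct extension operators $T_n:H^1(K_n)\to H^1(Q)$ with the following property.

(E) If $v_n\to v$ with bounded energies, possibly along a subsequence, then $T_nv_n$ converges in $H^1(Q)$, and the limit depends only on $v$.

The construction also applies to $K_n+\mathbb{Z}^3$. There it commutes with integer translations and with the addition of constants.

Continue $X_m$ to $K_m+\mathbb{Z}^3$ so that $X_m-x_1$ is periodic. Let $\Psi^1_m$ be the periodic function $T_mX_m-x_1$ truncated to $[-1,1]$. It equals $X_m-x_1$ on $K_m$. Permuting the coordinates, we get a vector field $\Psi_m$, with $\Psi_0=0$. By (E), the sequence $\Psi_m$ converges in $H^1(Q)$. In particular, the functions $|\nabla\Psi_m|^2$ are uniformly integrable.

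For a given $n$ and $0\le i\le n$, we set
\[
\psi_i(x)=\bigl(1-\ell^i\,{\rm dist}_\infty(x,K_i)\bigr)_+\,\ell^{-i}\Psi_{n-i}(\ell^ix),\qquad Y_i(x)=x+\psi_i(x),
\]
where the distance is taken in the maximum norm. Then $|\psi_i|_\infty\le\ell^{-i}$ and $\psi_n=0$. The field $\psi_i$ vanishes outside the union $K_i^+$ of the $i$-cubes that meet $K_i$, and $|K_i^+|\le27f^i$. For each $i$-cube $S$,
\be\label{Y}
\int_S\bigl(1+\rho^{n-i}1_{K_n}\bigr)|\nabla Y_i|^2\le C|S| .
\ee
Here $\nabla Y$ is the matrix such that $\nabla(e\cdot Y)=(\nabla Y)e$ for constant vectors $e$.

Folding $\mathbb{R}^3$ onto a $j$-cell $S$, $j\le i$, does not increase distances and maps $K_i$ into $K_i\cap S$. Hence $\psi_i$ on $S$ is a rescaled copy of the field $\psi_{i-j}$ on $Q$ that belongs to the level $n-j$.

\section{Electrodynamics of fractal sponge}

\subsection{Polarization in static field}

Let $K_n$ be filled with a material of permittivity $\varepsilon_0(1+\chi)$ and be surrounded by vacuum. We first take $\chi>0$. For an applied field $Z$ and an induced field $\nabla\varphi$, consider
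\[
J_A(Z,\varphi)=\int_A|\nabla\varphi|^2+\chi\int_{A\cap K_n}|Z+\nabla\varphi|^2,\qquad
q_\chi(Z)=\min_\varphi J_{\mathbb{R}^3}(Z,\varphi).
\]
The polarization is $\varepsilon_0p$, where $p=\chi1_{K_n}(Z+\nabla\varphi)$. The Euler equation is Gauss's law $\nabla\varphi=-\Pi p$, where $\Pi$ is the orthogonal projection of $L^2(\mathbb{R}^3)$ onto gradients. Therefore
\be\label{S}
p=\mathcal S_\chi Z,\qquad \mathcal S_\chi=\chi\bigl(1+\chi1_{K_n}\Pi1_{K_n}\bigr)^{-1}1_{K_n},\qquad q_\chi(Z)=\langle \mathcal S_\chi Z,Z\rangle .
\ee
The operator $1_{K_n}\Pi1_{K_n}$ is self-adjoint with spectrum in $[0,1]$. Hence (\ref{S}) defines $\mathcal S_\chi$ for all $\chi\in\mathbb{C}\setminus(-\infty,0]$. This is the spectral representation of Refs.~\cite{Berg,GP}.

\subsection{Susceptibility of fractal}

For a unit vector $e$, we define
\[
W_n(\chi)=\min_{\varphi\in H^1(Q)}J_Q(e,\varphi).
\]
By cubic symmetry, it does not depend on $e$. Minimizing separately in each $1$-cell gives $W_{n+1}\ge fW_n$. Monotone quantities of this type are standard in homogenization \cite{DM,AS}. The choice $\varphi=0$ gives $W_n\le\chi f^n$. Hence the limit
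\be\label{F}
F(\chi)=\lim_{n\to\infty}f^{-n}W_n(\chi)=\int_{[0,1]}\frac{\chi\,d\varpi(\lambda)}{1+\chi\lambda}
\ee
exists. The second equality holds with a probability measure $\varpi$, because each $f^{-n}W_n$ has this form by the analog of (\ref{S}) in $L^2(Q)$, and we can pass to a weak limit. It continues $F$ to $\mathbb{C}\setminus(-\infty,0]$.

Until the end of Sec.~3.4, we assume
\be\label{mk}
\rho^m\le\chi\le\rho^{m+1},\qquad n=m+k,\qquad m,k\ge0,
\ee
and write $a=1+\chi1_{K_n}$. Physically, $k$-cells are the largest cells that can screen an applied field.

The trial function $e\cdot\psi_k$ and (\ref{Y}) give $W_n\le Cf^k$. In the other direction, (\ref{trace}) and (\ref{PI}) show that, at the level $m$, the energy $J_Q(e_1,\varphi)$ controls the $\nu_m$-variances of both $\varphi$ and $x_1+\varphi$. So it controls the variance of $x_1$, which is bounded below. As a result,
\be\label{two}
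c\le W_m(\chi)\le f^{-k}W_n(\chi)\le f^mF(\chi)\le C .
\ee

The minimizers in neighboring cells do not match on common faces. In Appendix B we show that they can be matched at a negligible cost. More precisely, there are numbers $\delta_k\to0$, independent of $m,\chi,e$, and functions $\tilde w\in H^1_0(Q)$ such that
\be\label{patch}
J_Q(e,\,e\cdot\psi_k+\tilde w)\le W_n(\chi)+\delta_kf^k .
\ee

\subsection{Screening of non-uniform field}

The field of a wave is neither uniform nor a gradient. For a smooth field $Z$ and $k\le j\le n$, consider the potential
\[
\varphi_j=\sum_{i=j}^{n-1}Z(Y_i)\cdot(Y_i-Y_{i+1}).
\]
The gradient of its $i$th term is
\begin{align*}
&(\nabla Y_i)Z(Y_i)-(\nabla Y_{i+1})Z(Y_{i+1})\\
&\quad+(\nabla Y_{i+1})\bigl[Z(Y_{i+1})-Z(Y_i)\bigr]+(\nabla Y_i)\bigl[(\nabla Z)(Y_i)\bigr](Y_i-Y_{i+1}).
\end{align*}
The first line telescopes, and $Y_n(x)=x$. Therefore
\be\label{r}
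\nabla\varphi_j=(\nabla\psi_j)Z+r,\qquad Z+\nabla\varphi_j=(\nabla Y_j)Z+r ,
\ee
where $r=0$ outside $K_j^+$. On a $j$-cube $S$ we have
\[
|r|\le C\sup_{S^*}|\nabla Z|\sum_{i=j}^n\ell^{-i}|\nabla Y_i| ,
\]
with $S^*$ the concentric cube of triple side. By (\ref{Y}) and (\ref{mk}), $\int_Sa|\nabla Y_i|^2\le C\rho^{i-k}|S|$. Since $\rho<\ell^2$, the resulting geometric series converges, and
\be\label{rest}
\int_Sa|r|^2\le C\rho^{j-k}\ell^{-2j}|S|\sup_{S^*}|\nabla Z|^2 .
\ee
Using $\varphi_j$ as a trial function, we get
\be\label{qj}
q_\chi(Z)\le C\rho^{j-k}\sum_{S\subset K_j^+}|S|\sup_{S^*}\bigl(|Z|^2+\ell^{-2j}|\nabla Z|^2\bigr).
\ee

Now let $Z\in H^s(\mathbb{R}^3)$, where $s\in\{1/2,1\}$ and $\rho<\ell^{2s}$. By (\ref{rho}), the value $s=1$ is always allowed. Let $Z_j$ be the mollification of $Z$ at the scale $\ell^{-j}$, and write
\[
Z=Z_k+\sum_{j=k+1}^n(Z_j-Z_{j-1})+(Z-Z_n).
\]

For $Z_k$, the bound (\ref{qj}) with $j=k$ is at most $C\int|Z|^2$ over a set of volume $Cf^k$. By the H\"older and Sobolev inequalities, this is at most $Cf^{2sk/3}\|Z\|^2_{H^s}$.

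The field $Z_j-Z_{j-1}$ is the convolution of $Z$ with a kernel of zero mean. So (\ref{qj}) and the Poincar\'e inequality for $H^s$ in cubes give $q_\chi(Z_j-Z_{j-1})\le C\rho^{j-k}\ell^{-2sj}\|Z\|^2_{H^s}$. For $Z-Z_n$, the choice $\varphi=0$ gives the same bound with $j=n$.

Since $q_\chi^{1/2}$ is a seminorm, we obtain
\be\label{small}
q_\chi(Z)\le C\bigl(f^{2sk/3}+\ell^{-2sk}\bigr)\|Z\|^2_{H^s}.
\ee

\subsection{Energy as integral on fractal}

Let $Z$ be a fixed smooth real field; constants may now depend on it. Fix an integer $k_0$, let $k\ge k_0$, and put $j=k-k_0$. Denote by $Z_S$ the value of $Z$ at the center of a $j$-cube $S$, and define
\[
\bar J(w)=\sum_{j\text{-cubes }S}J_S(Z_S,\,Z_S\cdot\psi_k+w).
\]
We apply (\ref{Y}), (\ref{r}) and (\ref{rest}) at the level $k$, and use $|Z-Z_S|\le C\ell^{-j}$ on $S\cap K_k^+$. The triangle inequality gives, for every $w$,
\be\label{freeze}
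\bigl|J_{\mathbb{R}^3}(Z,\varphi_k+w)^{1/2}-\bar J(w)^{1/2}\bigr|\le C\ell^{-j}f^{k/2}.
\ee

Each $j$-cell contains a copy of $K_{m+k_0}$. Keeping only the cells in $\bar J$, we have
\[
\bar J(w)\ge f^jW_{m+k_0}(\chi)\,\Sigma_j,\qquad \Sigma_j=N^{-j}\sum_{j\text{-cells }S}|Z_S|^2 .
\]
For the opposite bound, let $w$ be the rescaled function $\tilde w$ of (\ref{patch}) in each $j$-cell, and zero elsewhere. The cubes outside $K_j$ contribute at most $C|K_k^+\setminus K_j|$. Every $k$-cube of this set touches a $k$-cell on the boundary of a $j$-cell, so the volume is at most $Cf^k(N_0/N)^{k_0}$. Thus
\[
\min_w\bar J(w)\le f^jW_{m+k_0}(\chi)\,\Sigma_j+Cf^k\delta'_{k_0},\qquad \delta'_{k_0}=\delta_{k_0}+(N_0/N)^{k_0}.
\]

As $k\to\infty$, we have $\Sigma_j\to\int|Z|^2d\mu_H$. By (\ref{two}) and (\ref{freeze}),
\be\label{sand}
\limsup_{k\to\infty}\ \sup_{m,\chi}\Bigl|f^{-k}q_\chi(Z)-f^{-k_0}W_{m+k_0}(\chi)\int|Z|^2d\mu_H\Bigr|\le C\delta'_{k_0}.
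\ee
We first apply this to $Z=e$. Since $q_\chi(e)\ge W_{m+k}(\chi)$, it shows that the limit (\ref{F}) is uniform:
\be\label{unif}
0\le f^mF(\chi)-f^{-k_0}W_{m+k_0}(\chi)\le C\delta'_{k_0}.
\ee
We substitute (\ref{unif}) into (\ref{sand}) and let $k_0\to\infty$. As a result,
\be\label{local}
f^{-k}q_\chi(Z)-f^mF(\chi)\int|Z|^2d\mu_H\to0\qquad(k\to\infty),
\ee
uniformly in $m$ and in $\chi$ satisfying (\ref{mk}). Separating real and imaginary parts extends (\ref{small}) and (\ref{local}) to complex $Z$.

\subsection{Complex susceptibility}

We now let $\chi=\chi_n\ne0$ be complex and depend on $n$. We assume only
\be\label{reg}
|\arg\chi_n|\le\theta_0<\pi,\qquad |\chi_n|\rho^{-n}\to0\quad(n\to\infty).
\ee
For $\lambda\ge0$, we have $\cos(\theta_0/2)(1+|\chi|\lambda)\le|1+\chi\lambda|\le1+|\chi|\lambda$. Also, the argument of $\chi/(1+\chi\lambda)$ lies between $0$ and $\arg\chi$. Hence (\ref{S}) and (\ref{F}) give
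\be\label{sector}
|\langle \mathcal S_\chi Z,Z'\rangle|\le C\,q_{|\chi|}(Z)^{1/2}q_{|\chi|}(Z')^{1/2},\qquad
cF(|\chi|)\le|F(\chi)|\le CF(|\chi|).
\ee
Let us show that, for smooth $Z$ and $Z'$,
\be\label{static}
\frac{\langle \mathcal S_{\chi_n}Z,Z'\rangle}{f^nF(\chi_n)}\to\int Z\cdot\overline{Z'}\,d\mu_H .
\ee
By the polarization identity we may take $Z'=Z$. Passing to subsequences, we may assume that $\chi_n\to0$ or that $|\chi_n|\ge c$.

In the first case, $\|\chi_n^{-1}\mathcal S_{\chi_n}-1_{K_n}\|\to0$ and $F(\chi_n)/\chi_n\to1$. We apply this to $1_{K_n}Z$ and use the weak convergence of $\nu_n$.

In the second case, we write $\chi_n=\rho^m\tau_n$ with $m\ge0$ and $c\le|\tau_n|\le\rho$. Then $k=n-m\to\infty$. The functions
\[
\tau\mapsto f^{-k}\langle \mathcal S_{\rho^m\tau}Z,Z\rangle-f^mF(\rho^m\tau)\int|Z|^2d\mu_H
\]
are holomorphic in $\mathbb{C}\setminus(-\infty,0]$. For $\tau>0$ we have $q_{\tau\chi}\le\max(1,\tau)q_\chi$, and the same holds for $F$. So these functions are locally bounded, by (\ref{two}), (\ref{local}) and (\ref{sector}). They tend to zero on $[1,\rho]$ by (\ref{local}), and hence locally uniformly by Vitali's theorem. Since $|f^mF(\chi_n)|\ge c$, we get (\ref{static}).

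The form $q_\chi$ increases with $\chi$, so (\ref{small}) with $m=0$ also covers $\chi<1$. Therefore (\ref{reg}) implies
\be\label{eta}
q_{|\chi_n|}(Z)\le\eta_n^2\|Z\|^2_{H^s}\quad\text{for all }Z\in H^s,\qquad\eta_n\to0 .
\ee

\subsection{Maxwell equations for sponge}

Consider fields with the time factor $e^{-i\omega t}$ and a fixed wave number $\kappa=\omega\sqrt{\varepsilon_0\mu_0}$. We measure ${\bf H}$ in the units of ${\bf E}$. Let ${\bf E}^{in},{\bf H}^{in}$ be smooth fields, produced in vacuum by an incoming wave or by external sources. The scattered fields are outgoing and satisfy
\[
{\rm curl}\,{\bf E}^{sc}=i\kappa{\bf H}^{sc},\qquad
{\rm curl}\,{\bf H}^{sc}=-i\kappa({\bf E}^{sc}+p),\qquad
p=\chi_n1_{K_n}({\bf E}^{in}+{\bf E}^{sc}).
\]
This problem is equivalent to a volume integral equation \cite{Kir}. With $\Phi_\kappa(x)=e^{i\kappa|x|}/(4\pi|x|)$,
\begin{gather*}
{\bf E}^{sc}=(\kappa^2+\nabla{\rm div})(\Phi_\kappa*p)=-\Pi p+Rp,\\
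Rp=\kappa^2\Phi_\kappa*p+\nabla{\rm div}\bigl((\Phi_\kappa-\Phi_0)*p\bigr).
\end{gather*}
The static problem corresponds to $\kappa=0$, $R=0$. By (\ref{S}), the equation for $p$ is
\be\label{LS}
p=\mathcal S_{\chi_n}({\bf E}^{in}+Rp).
\ee
Only values on $Q$ enter here. So we multiply ${\bf E}^{in}$ and $Rp$ by a fixed smooth cutoff that equals $1$ near $Q$.

Let $H^{-s}_Q$ consist of the elements of $H^{-s}(\mathbb{R}^3)$ supported in $Q$. Convolution with $\Phi_\kappa$ gains two derivatives locally. Convolution with $\Phi_\kappa-\Phi_0$ gains four, because $\Delta(\Phi_\kappa-\Phi_0)=-\kappa^2\Phi_\kappa$. Hence $R:H^{-s}_Q\to H^s$ is bounded.

Put $b_n=f^nF(|\chi_n|)$. By (\ref{static}), $q_{|\chi_n|}(Z)\le Cb_n$ for each fixed smooth $Z$. By (\ref{sector}) and (\ref{eta}),
\[
\|\mathcal S_{\chi_n}Z\|_{H^{-s}}\le C\eta_n\,q_{|\chi_n|}(Z)^{1/2}\le C\eta_n^2\|Z\|_{H^s}.
\]
Thus $\mathcal S_{\chi_n}R$ has norm at most $1/2$ on $H^{-s}_Q$ for large $n$. Equation (\ref{LS}) then has a unique solution. It lies in $L^2(K_n)$ and satisfies $\|p\|_{H^{-s}}\le C\eta_nb_n^{1/2}$. For smooth $Z$,
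\[
|\langle \mathcal S_{\chi_n}Rp,Z\rangle|\le C\,q_{|\chi_n|}(Rp)^{1/2}q_{|\chi_n|}(Z)^{1/2}\le C\eta_n^2b_n .
\]
So the second term of (\ref{LS}) is negligible, and the first is given by (\ref{static}).

Suppose that the material also has a magnetic susceptibility $\chi'_n$, with magnetization $p'=\chi_n'1_{K_n}{\bf H}$. Then
\begin{align*}
p&=\mathcal S_{\chi_n}\bigl({\bf E}^{in}+Rp+i\kappa\,{\rm curl}\,(\Phi_\kappa*p')\bigr),\\
p'&=\mathcal S_{\chi'_n}\bigl({\bf H}^{in}+Rp'-i\kappa\,{\rm curl}\,(\Phi_\kappa*p)\bigr).
\end{align*}
The new operator gains one derivative, so after the cutoff it maps $H_Q^{-1/2}$ to $H^{1/2}$. If $\rho<\ell$, the same argument applies to the pair $(p,p')$ with $s=1/2$, and with $b_n$ replaced by $f^n(F(|\chi_n|)+F(|\chi'_n|))$. We have proved the following result.

\begin{theorem}
Let $K$ be a sponge, let $F$ be defined by (\ref{F}), and let $\chi_n$ satisfy (\ref{reg}). For large $n$, the scattering problem has a unique solution. Its polarization ${\bf P}_n=\varepsilon_0p$ satisfies, for every smooth field $Z$,
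\be\label{main}
\int{\bf P}_n\cdot Z\,dV_3=\varepsilon_0f^nF(\chi_n)\Bigl(\int_K{\bf E}^{in}\cdot Z\,d\mu_H+o(1)\Bigr).
\ee
If $\rho<\ell$, the material may also have a magnetic susceptibility $\chi'_n$ satisfying (\ref{reg}). Then $p$ and $p'$ equal $f^nF(\chi_n){\bf E}^{in}\mu_H$ and $f^nF(\chi'_n){\bf H}^{in}\mu_H$, up to errors $o\bigl(f^n(|F(\chi_n)|+|F(\chi'_n)|)\bigr)$ in the sense of distributions.
\end{theorem}

For the Menger sponge, (\ref{rho}) gives $3/2\le\rho\le9/4<\ell$, so both parts apply. Taking for $Z$ a plane wave, we obtain the scattering amplitude from (\ref{main}).

The threshold in (\ref{reg}) is sharp in the static case. If $\chi_n\ge c\rho^n$, then $f^nF(\chi_n)$ is bounded below by (\ref{two}). On the other hand, the choice $\varphi=-U$ gives $q_\chi(\nabla U)\le\int|\nabla U|^2$. Let $U(x)=\alpha U_0(x/\alpha)$, where $U_0$ is smooth, compactly supported, and equal to $x_1$ near the corner $0\in K$. Then $\int|\nabla U|^2=C\alpha^3$, while $\int|\nabla U|^2d\mu_H\ge c\alpha^D$. For small $\alpha$, (\ref{main}) fails with ${\bf E}^{in}=Z=\nabla U$.

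\subsection{Fractional power law}

We first show that $W_n(\rho^n\tau)$ converges for each fixed $\tau>0$. With $v=x_1+\varphi$,
\[
W_n(\rho^n\tau)=\min_{v\in H^1(Q)}\Bigl(\int_Q|\nabla v-e_1|^2+\tau\En_n(v)\Bigr)\le1 .
\]
Take minimizers $v_n$ of zero mean along a subsequence that realizes the lower limit. By (\ref{trace}), we may assume that their restrictions to $K_n$ satisfy $v_n\to v$. We may also assume that both terms of the energy converge.

By (iii), there is a full sequence $\tilde v_{n'}\to v$ with $\En_{n'}(\tilde v_{n'})\to\En(v)\le\lim\En_n(v_n)$. For $n'\ge n$, consider
\[
v_n-T_nv_n+T_{n'}\tilde v_{n'} .
\]
This function equals $\tilde v_{n'}$ on $K_{n'}$, because $K_{n'}\subset K_n$. By (E), its distance from $v_n$ in $H^1(Q)$ tends to zero as $n'\ge n\to\infty$. We use it as a trial function at the level $n'$, and let first $n'$ and then $n$ tend to infinity. This shows that the upper limit does not exceed the lower one.

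Now define $\Lambda_m(\tau)=f^mF(\rho^m\tau)$. For $\tau\in[1,\rho]$, it differs by at most $C\delta'_{k_0}$ from $f^{-k_0}W_{m+k_0}(\rho^m\tau)$, by (\ref{unif}). The latter converges as $m\to\infty$, and $k_0$ is arbitrary. Hence $\Lambda_m$ converges on $[1,\rho]$. By Vitali's theorem, it converges locally uniformly in $\mathbb{C}\setminus(-\infty,0]$ to a holomorphic function $\Lambda$.

The identity $\Lambda_{m+1}(\tau)=f\Lambda_m(\rho\tau)$ gives $\Lambda(\rho\tau)=\rho^u\Lambda(\tau)$, where $\rho^u=1/f$. So
\[
G(z)=e^{-uz}\Lambda(e^z)=\sum_{j\in\mathbb{Z}}g_je^{ij\Omega z},\qquad\Omega=\frac{2\pi}{\ln\rho},
\]
is holomorphic and periodic in the strip $|{\rm Im}\,z|<\pi$. It is positive on the real axis by (\ref{two}).

Analyticity is known to make log-periodic amplitudes small \cite{DIL}. Here passivity gives a bound with no unknown constant. By (\ref{F}), ${\rm Im}\,\Lambda\ge0$ in the upper half-plane. For real $y$ and $0<\theta<\pi$, this means
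\[
e^{-uy}\,{\rm Im}\,\Lambda(e^{y+i\theta})=\sum_jg_j\sin\bigl((u+ij\Omega)\theta\bigr)e^{ij\Omega y}\ge0 .
\]
No Fourier coefficient of a non-negative function exceeds its mean in modulus. Also, $|\sin((u+ij\Omega)\theta)|\ge\sinh(|j|\Omega\theta)$. Letting $\theta\to\pi$, we get
\[
|g_j|\le\frac{g_0}{\sinh(\pi|j|\Omega)},\qquad j\ne0 .
\]
For $|{\rm Im}\,z|\le\pi/2$, the terms $j$ and $-j$ of $G$ together are at most
\[
\frac{2g_0\cosh(\pi j\Omega/2)}{\sinh(\pi j\Omega)}=\frac{g_0}{\sinh(\pi j\Omega/2)},\qquad j\ge1 .
\]
This proves our second result.

\begin{theorem}
For every sponge and every $\theta_0<\pi$,
\be\label{power}
F(\chi)=\chi^u\bigl(G(\ln\chi)+o(1)\bigr),\qquad u=\frac{3-D}{1+d_w-D}\in(0,1),
\ee
as $|\chi|\to\infty$, uniformly in $|\arg\chi|\le\theta_0$. The function $G$ has period $\ln\rho$ and mean value $g_0>0$, and
\be\label{osc}
\Bigl|\frac{G(z)}{g_0}-1\Bigr|\le\sum_{j=1}^\infty\frac1{\sinh(j\pi^2/\ln\rho)}\qquad\text{for }|{\rm Im}\,z|\le\frac\pi2 .
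\ee
\end{theorem}

With $\gamma=\exp(-\pi^2/\ln\rho)$, the sum in (\ref{osc}) is at most $2\gamma/[(1-\gamma)(1-\gamma^2)]$. For the Menger sponge, (\ref{rho}) gives $0.37<u<0.75$, and the sum is less than $1.1\cdot10^{-5}$. For the sponge with $\ell=3$, $N=26$, we have $\rho\le9/8$, and the sum is less than $10^{-36}$.

\subsection{Fractal as fractional medium}

Let $dV_D=f^nd\mu_H$. This is the Hausdorff measure, normalized so that every cell has the volume of the material in it. Theorem 1 takes the asymptotic form
\be\label{law}
{\bf P}\,dV_3=\varepsilon_0F(\chi)\,{\bf E}^{in}\,dV_D .
\ee
Thus the replacement $dV_3\to dV_D$, on which Ref.~\cite{T06} is based, is correct for the polarization if it is accompanied by $\chi\to F(\chi)$. For weak contrast, (\ref{F}) gives $F(\chi)=\chi+O(\chi^2)$, and the first replacement is enough. For strong contrast, it overestimates the response by a factor of order $|\chi|^{1-u}$.

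The same function describes a bulk material. The homogenized relative permittivity of the array $K_n+\mathbb{Z}^3$ is $1+\min J_Q(e,\varphi)$ over periodic $\varphi$. The trial function in (\ref{patch}) has equal values on opposite faces. Hence (\ref{patch}) and (\ref{unif}) give
\[
\varepsilon=1+\ell^{(D-3)n}F(\chi)\,(1+o(1))
\]
for real $\chi\ge1$ with $\chi\rho^{-n}\to0$. Since $\ell^n$ is the ratio of the outer and inner sizes, the factor $\ell^{(D-3)n}$ corresponds to the weight $c_3\sim|{\bf r}|^{D-3}$ of Ref.~\cite{T06}.

For an Ohmic material of conductivity $\sigma$, we have $\chi=(\sigma/\varepsilon_0)(-i\omega)^{-1}$. The Liouville fractional integral \cite{SKM}
\[
(I^u_+{\bf E})(t)=\frac1{\Gamma(u)}\int_{-\infty}^t(t-t')^{u-1}{\bf E}(t')\,dt'
\]
multiplies $e^{-i\omega t}$ by $(-i\omega)^{-u}$. At each fixed frequency, in the limit $1\ll\sigma/(\varepsilon_0\omega)\ll\rho^n$, Theorems 1 and 2 therefore give
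\be\label{frac}
{\bf P}\,dV_3=\varepsilon_0\,g_0\Bigl(\frac{\sigma}{\varepsilon_0}\Bigr)^u\,I_+^u{\bf E}^{in}\,dV_D ,
\ee
with a limiting relative error bounded by (\ref{osc}). This is a response of Jonscher's type \cite{Jon}. It is produced by the geometry alone, since the material has a single relaxation time.

The order $u$ is not a function of $D$. Take $\ell=38$ and consider two generators. The first consists of all cubes that touch $\partial Q$, so $N=38^3-36^3=8216$. The second consists of eight corner blocks of $10^3$ cubes and the remaining cubes along the edges, so $N=8000+12\cdot18=8216$.

In both generators, a retained cube stays retained when it is moved along an axis toward the nearer face. This gives condition (3), and the other conditions are evident. The first generator has $N_c=148$, so $\rho\le1444/148$. The second has $18$ layers with $N_i=4$, so $\rho\ge171$. From $u=\ln(\ell^3/N)/\ln\rho$ we get $u>0.83$ for the first sponge and $u<0.37$ for the second, although their Hausdorff dimensions are equal.

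\section{Conclusion}

The description of a fractal as a specific medium, proposed in Ref.~\cite{T06} on the basis of modified field equations, has been derived for sponges from the usual Maxwell equations. The polarization is distributed by the Hausdorff measure, and the material enters through one function $F$. For large contrast this function is a fractional power, whose order involves the walk dimension. A conducting sponge realizes a fractional integral in time, with an explicit bound on the log-periodic correction.

Our medium differs from the one in Ref.~\cite{T06}, where the fields themselves are assumed to vanish outside the fractal. In the range (\ref{reg}), the fields inside the material can be strongly screened, but the sponge as a whole scatters weakly. We have not obtained rates for the terms $o(1)$, or closed expressions for $\rho$ and $g_0$.

\section*{Appendix A: Extension from fractal}

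We use a multilevel version of the Whitney--Jones extension \cite{Jones}. Let $v\in H^1(K_n)$ and $j\le n$. In this Appendix, means and integrals of $v$ over a cell are taken over its intersection with $K_n$.

Consider two $j$-cells with a common face, or a $j$-cell and its parent. By (\ref{PI}) and scaling, the squared difference of the two means is at most
\be\label{means}
C\rho^{n-j}\ell^j\int|\nabla v|^2 ,
\ee
with the integral over their union. By condition (3), any two $j$-cells with a common vertex are joined through common faces by cells that contain this vertex.

We define continuous functions $I_jv$, trilinear on each $j$-cube, by their values at the vertices of the grid. At a vertex $z\in K_j$, the value is the mean of $v$ over the $j$-cells containing $z$. At any other vertex, it is $I_{j-1}v(z)$. For $j=0$ only the first case occurs.

The difference $I_jv-I_{j-1}v$ vanishes at the vertices outside $K_j$. A vertex $z\in K_j$ lies in a $j$-cell with a parent $S$, and $I_{j-1}v(z)$ is a convex combination of the values at the vertices of $S$. So the difference at $z$ is bounded by a fixed number of the differences estimated in (\ref{means}). Summing over $z$, we get
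\be\label{Ij}
\|I_jv-I_{j-1}v\|^2_{H^1}\le C\ell^{-j}\sum_z|I_jv(z)-I_{j-1}v(z)|^2\le C\rho^{-j}\En_n(v).
\ee
In the same way, the remainder $r=v-I_nv$ satisfies
\[
\int_{K_n}\bigl(|\nabla r|^2+\ell^{2n}r^2\bigr)\le C\rho^{-n}\En_n(v).
\]

Write $r=\sum_z\theta_zr$, where $\theta_z$ are the trilinear hat functions of level $n$. Continued by zero, $\theta_zr$ is an $H^1$ function on the cone of octants generated by the $n$-cells at $z$. By condition (3), the cross-section of this cone is a Lipschitz subset of the surface of a cube, and there are finitely many such cross-sections.

For each cross-section, fix a linear extension operator to the whole surface that is bounded in $L^2$ and in $H^1$. Apply it on every surface $|x-z|_\infty={\rm const}$. This commutes with the radial derivative, and the term $\int|\theta_zr|^2|x-z|^{-2}$ is controlled by Hardy's inequality along rays. The result is an extension of $\theta_zr$ with comparable Dirichlet integral, supported in $|x-z|_\infty\le\ell^{-n}$.

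Let $T_nv$ be $I_nv$ plus the sum of these extensions. Then $T_nv=v$ on $K_n$. Since $\rho>1$, (\ref{Ij}) gives
\[
\|T_nv-I_jv\|^2_{H^1(Q)}\le C\rho^{-j}\En_n(v),\qquad 0\le j\le n .
\]
For fixed $j$, the function $I_jv$ depends linearly on the means of $v$ over finitely many cells. This proves (E). All steps are local and reproduce constants, so they apply to $K_n+\mathbb{Z}^3$ as stated in Sec.~2.3.

\section*{Appendix B: Matching of boundary values}

We first show that the energy of $X_m$ does not concentrate on sets of small capacity. For each $\eta>0$ there is $C_\eta$ such that, for all $m$ and $w\in H^1(Q)$,
\be\label{nc}
\rho^m\int_{K_m\cap\{|w|>1\}}|\nabla X_m|^2\le\eta+C_\eta\bigl(\|w\|^2_{H^1(Q)}+\En_m(w)\bigr).
\ee
The left side is bounded. So if (\ref{nc}) fails, there is a sequence of pairs $(m,w)$ for which the left side exceeds $\eta$ and the bracket tends to zero. The volume of $\{|w|>1\}$ tends to zero, and this forces $m\to\infty$.

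Put $\xi=\min(1,|w|)$. By (\ref{trace}), $\int\xi^2d\nu_m\to0$, and so $(1-\xi)X_m\to X$. But
\[
\En_m\bigl((1-\xi)X_m\bigr)^{1/2}\le\bigl(\En_m(X_m)-\eta\bigr)^{1/2}+\En_m(\xi)^{1/2}\to\bigl(\En(X)-\eta\bigr)^{1/2}.
\]
This contradicts (iii) and proves (\ref{nc}).

We now prove (\ref{patch}). Assume (\ref{mk}) and put $h=\ell^{-k}$. All integrals are restricted to $Q$. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform in $m,\chi,e$. Let $\varphi$ be the minimizer of $J_Q(e,\cdot)$ with zero mean, and set
\[
w=\varphi-e\cdot\psi_k,\qquad g=1_{K_k^+}\bigl(1+a|\nabla Y_k|^2\bigr).
\]
By (\ref{Y}), the integral of $g$ over each $k$-cube is at most $Ch^3$. Both $\varphi$ and $e\cdot\psi_k$ have energy $J_Q\le Cf^k$, so $\int a|\nabla w|^2\le Cf^k$.

{\it Step 1: the function $w$ is small.}
Test the Euler equation of $\varphi$ with $\zeta(Y_k)$, where $\zeta\in C_c^\infty(\mathbb{R}^3)$. This function equals $\zeta$ outside $K_k^+$, and $|\nabla(\zeta(Y_k))|\le\|\nabla\zeta\|_\infty|\nabla Y_k|$. The Cauchy--Schwarz inequality on $K_k^+$ gives
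\[
\Bigl|\int\nabla\varphi\cdot\nabla\zeta\Bigr|\le Cf^k\|\nabla\zeta\|_\infty .
\]
The functions $f^{-k/2}\varphi$ are bounded in $H^1(Q)$. Hence they tend weakly to zero along every sequence with $k\to\infty$. By Rellich's theorem, $\|\varphi\|^2=o(f^k)$. Since $\|\psi_k\|^2\le Ch^2f^k$, we also have $\|w\|^2=o(f^k)$. Then (\ref{trace}), with $j$ fixed but arbitrary, gives $\int w^2d\nu_k=o(f^k)$.

Each $k$-cube of $K_k^+\cap Q$ touches a $k$-cell. We apply the usual Poincar\'e inequality in the smallest block containing both. Since $D>1$, we have $h^2=o(f^k)$, and therefore
\be\label{wsmall}
\int_{K_k^+}w^2+h^2\int a|\nabla w|^2\le Cf^k\int w^2d\nu_k+Ch^2f^k=o(f^{2k}).
\ee

{\it Step 2: the set where $w$ is large has small weight $g$.}
Fix a small $\alpha>0$ and let $M=\alpha^2f^{k/2}$. To the part of $g$ that contains $\chi$, we apply (\ref{nc}) in each $k$-cell, for $w/M$ and for each of the three coordinates. To the remaining part, we apply the uniform integrability of $|\nabla\Psi_m|^2$ and Chebyshev's inequality. After rescaling and summation,
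\[
\int_{\{|w|>M\}}g\le C\eta f^k+\frac{C_\eta}{M^2}\Bigl(\int_{K_k^+}w^2+h^2\int a|\nabla w|^2\Bigr).
\]
Since $\eta$ is arbitrary, (\ref{wsmall}) shows that the left side is $o(f^k)$.

{\it Step 3: truncation.}
Choose a smooth function $\theta$ with $0\le\theta\le1$ and $|\nabla\theta|\le C/\alpha$. We take $\theta=0$ within distance $\alpha$ of $\mathbb{R}^3\setminus Q$, and $\theta=1$ beyond distance $2\alpha$. Define
\[
b=M\theta(Y_k),\qquad\tilde w=\max\bigl(-b,\min(w,b)\bigr).
\]
Let $B_\alpha$ be the boundary layer of $Q$ of width $\alpha$. For large $k$, the function $b$ vanishes near $\partial Q$ and equals $M$ outside $B_{3\alpha}$. Hence $\tilde w\in H^1_0(Q)$. Also,
\[
\int a|\nabla b|^2\le CM^2\alpha^{-2}=C\alpha^2f^k,\qquad\int_{B_{3\alpha}}g\le Cf^k\mu_H(B_{4\alpha}),
\]
where the second bound follows by counting $k$-cells.

On the set $\{|w|\le b\}$, the energy density of $e\cdot\psi_k+\tilde w$ equals that of $\varphi$ almost everywhere. The complementary set lies in $B_{3\alpha}\cup\{|w|>M\}$, and there the density is at most $C(g+a|\nabla b|^2)$. As a result,
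\[
J_Q(e,\,e\cdot\psi_k+\tilde w)\le W_n(\chi)+Cf^k\bigl(\alpha^2+\mu_H(B_{4\alpha})+o(1)\bigr).
\]
We let $k\to\infty$ and then $\alpha\to0$. Since $\mu_H(\partial Q)=0$, this proves (\ref{patch}).

\begin{thebibliography}{99}

\bibitem{SKM} S.G. Samko, A.A. Kilbas, O.I. Marichev, {\it Fractional Integrals and Derivatives} (Gordon and Breach, 1993).

\bibitem{Jon} A.K. Jonscher, Nature 267 (1977) 673.

\bibitem{Nig} R.R. Nigmatullin, Theor. Math. Phys. 90 (1992) 242.

\bibitem{T06} V.E. Tarasov, ``Electromagnetic fields on fractals'', Mod. Phys. Lett. A 21 (2006) 1587; arXiv:0711.1783.

\bibitem{OS} M. Ostoja-Starzewski, ``Electromagnetism on anisotropic fractals'', arXiv:1106.1491.

\bibitem{Bal} A.S. Balankin et al., ``Electromagnetic fields in fractal continua'', Phys. Lett. A 377 (2013) 783.

\bibitem{Zub} M. Zubair, M.J. Mughal, Q.A. Naqvi, {\it Electromagnetic Fields and Waves in Fractional Dimensional Space} (Springer, 2012).

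\bibitem{T15} V.E. Tarasov, Commun. Nonlinear Sci. Numer. Simul. 20 (2015) 360.

\bibitem{Rut} R.S. Rutman, Theor. Math. Phys. 100 (1994) 1154.

\bibitem{NLM} R.R. Nigmatullin, A. Le M\'ehaut\'e, J. Non-Cryst. Solids 351 (2005) 2888.

\bibitem{NZG} R.R. Nigmatullin, W. Zhang, I. Gubaidullin, Fract. Calc. Appl. Anal. 20 (2017) 1263.

\bibitem{CW} G. Covi, R. Wu, ``Fractional vector calculus and the fractional Maxwell's equations'', arXiv:2605.04241.

\bibitem{Lob} N.J.L.S. Lobos, ``Energy, passivity, and diffusive representations in anisotropic fractional Maxwell--Cole--Cole media'', arXiv:2610.13985.

\bibitem{GAA} Y. Gefen, A. Aharony, S. Alexander, Phys. Rev. Lett. 50 (1983) 77.

\bibitem{HS} P.M. Hui, D. Stroud, Phys. Rev. B 33 (1986) 2163.

\bibitem{BP} M.V. Berry, I.C. Percival, Optica Acta 33 (1986) 577.

\bibitem{CGLL} J.P. Clerc, G. Giraud, J.M. Laugier, J.M. Luck, Adv. Phys. 39 (1990) 191.

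\bibitem{Kum} T. Kumagai, ``Brownian motion penetrating fractals'', J. Funct. Anal. 170 (2000) 69.

\bibitem{MV} U. Mosco, M.A. Vivaldi, ``An example of fractal singular homogenization'', Georgian Math. J. 14 (2007) 169.

\bibitem{HT} M. Hinz, A. Teplyaev, ``Densely defined non-closable curl on carpet-like metric measure spaces'', arXiv:1505.02819.

\bibitem{BHG} J. Bannister, D.P. Hewett, A. Gibbs, arXiv:2602.05005.

\bibitem{ACH} H. Ammari, Y.T. Chow, F. Han, arXiv:2608.12728.

\bibitem{BB99} M.T. Barlow, R.F. Bass, ``Brownian motion and harmonic analysis on Sierpinski carpets'', Canad. J. Math. 51 (1999) 673.

\bibitem{CC} S. Cao, Z.-Q. Chen, ``Convergence of resistances on generalized Sierpi\'nski carpets'', arXiv:2402.01949.

\bibitem{BBKT} M.T. Barlow, R.F. Bass, T. Kumagai, A. Teplyaev, J. Eur. Math. Soc. 12 (2010) 655.

\bibitem{Kaj} N. Kajino, ``An elementary proof that walk dimension is greater than two for Brownian motion on Sierpi\'nski carpets'', arXiv:2005.02524.

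\bibitem{BB90} M.T. Barlow, R.F. Bass, Proc. R. Soc. Lond. A 431 (1990) 345.

\bibitem{McG} I. McGillivray, Potential Anal. 16 (2002) 289.

\bibitem{BBK} M.T. Barlow, R.F. Bass, T. Kumagai, J. Math. Soc. Japan 58 (2006) 485.

\bibitem{Berg} D.J. Bergman, Phys. Rep. 43 (1978) 377.

\bibitem{GP} K. Golden, G. Papanicolaou, Commun. Math. Phys. 90 (1983) 473.

\bibitem{DM} G. Dal Maso, L. Modica, J. Reine Angew. Math. 368 (1986) 28.

\bibitem{AS} S.N. Armstrong, C.K. Smart, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016) 423.

\bibitem{Kir} A. Kirsch, Inverse Probl. Imaging 1 (2007) 159.

\bibitem{DIL} B. Derrida, C. Itzykson, J.M. Luck, Commun. Math. Phys. 94 (1984) 115.

\bibitem{Jones} P.W. Jones, Acta Math. 147 (1981) 71.

\end{thebibliography}

\end{document}
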